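\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\title{A short proof of the existence of vertex-disjoint\\ subgraphs with high degree sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\sigma_2(G)$ be the least degree sum of a pair of non-adjacent vertices in a graph $G$, and let $s_1,s_2\ge 2$ be integers. Chiba and Lichiardopol proved that $G$ has vertex-disjoint induced subgraphs $H_1,H_2$ with $\sigma_2(H_i)\ge 2s_i-1$ in each of the following situations:
(i) $G$ is non-complete and $\sigma_2(G)\ge 2(s_1+s_2+1)-1$, in which case one can require $|H_i|\ge s_i+1$;
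(ii) $G$ is triangle-free, $|G|\ge 3$ and $\sigma_2(G)\ge 2(s_1+s_2)-1$, in which case one can require $|H_i|\ge 2s_i$.
In this paper, we derive both results from one short, self-contained extremal argument. The subgraphs it produces cover all vertices of $G$, so it also answers the two partition problems posed by Chiba and Lichiardopol.
\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs in this paper are finite and simple. The order, the minimum degree and the clique number of a graph $G$ are written $|G|$, $\delta(G)$ and $\omega(G)$, and $d_G(v)$ is the degree of a vertex $v$. We put
\[
\sigma_2(G)=\min\{d_G(u)+d_G(v): u,v\in V(G),\ u\ne v,\ uv\notin E(G)\},
\]
where the minimum of the empty set is $+\infty$. By a \emph{partition} of $G$ we mean a list of induced subgraphs such that each vertex of $G$ lies in exactly one of them.

\medskip

The subject begins with two theorems on minimum degree.

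\begin{Thm}[Stiebitz \cite{Stiebitz}]
\label{thm:St}
For integers $s_1,s_2\ge 1$, every graph $G$ with $\delta(G)\ge s_1+s_2+1$ has a partition $(H_1,H_2)$ with $\delta(H_1)\ge s_1$ and $\delta(H_2)\ge s_2$.
\end{Thm}

\begin{Thm}[Kaneko \cite{Kaneko}]
\label{thm:Ka}
For triangle-free graphs $G$, the conclusion of Theorem~\ref{thm:St} already holds when $\delta(G)\ge s_1+s_2$.
\end{Thm}

Both remain true when $s_1$ and $s_2$ are replaced by positive integer-valued functions on the vertex set; see \cite{Stiebitz} and Bazgan, Tuza and Vanderpooten \cite{BTV}, respectively. Chiba and Lichiardopol obtained the following analogues for degree sums, and gave examples showing that neither bound on $\sigma_2(G)$ can be lowered in general.

\begin{Thm}[Chiba and Lichiardopol {\cite[Theorem~1]{CL}}]
\label{thm:CL1}
For integers $s_1,s_2\ge 2$, every non-complete graph $G$ with $\sigma_2(G)\ge 2(s_1+s_2+1)-1$ has vertex-disjoint induced subgraphs $H_1,H_2$ with $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge s_i+1$ for $i=1,2$.
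\end{Thm}

\begin{Thm}[Chiba and Lichiardopol {\cite[Theorem~2]{CL}}]
\label{thm:CL2}
For integers $s_1,s_2\ge 2$, every triangle-free graph $G$ with $|G|\ge 3$ and $\sigma_2(G)\ge 2(s_1+s_2)-1$ has vertex-disjoint induced subgraphs $H_1,H_2$ with $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge 2s_i$ for $i=1,2$.
\end{Thm}

They left the following question open.

\begin{problem}[{\cite[Problems~1 and~2]{CL}}]
\label{prob}
In Theorems~\ref{thm:CL1} and~\ref{thm:CL2}, can $(H_1,H_2)$ be chosen to be a partition of $G$?
\end{problem}

The proofs in \cite{CL} extend Stiebitz's notions of feasibility and degeneracy to pairs of vertices. They use nine lemmas, and the triangle-free case needs in addition Theorem~\ref{thm:Ka} and a long case analysis. We know of no other proof. Our aim is to prove both theorems by one short argument that relies on no earlier result. It has two steps.

\begin{description}
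\item[Step 1:] Replace the condition on pairs by a condition on single vertices. Each vertex passes half of its surplus or deficit of degree, rounded down, to the demand of each part (Lemma~\ref{lem:sum}).
\item[Step 2:] Find a partition that meets these demands and in which neither part consists only of vertices of low degree (Lemma~\ref{lem:key}).
\end{description}

The last requirement gives the bounds on $|H_i|$. It is also the reason why we cannot simply quote the function versions of Theorems~\ref{thm:St} and~\ref{thm:Ka}: a vertex of low degree may have a very small or even negative demand, and then a small clique of such vertices could form a part by itself.

The argument gives the following results, which contain Theorems~\ref{thm:CL1} and~\ref{thm:CL2} and answer Problem~\ref{prob} affirmatively.

\begin{thm}
\label{thm:main1}
For integers $s_1,s_2\ge 2$, every non-complete graph $G$ with $\sigma_2(G)\ge 2(s_1+s_2+1)-1$ has a partition $(H_1,H_2)$ such that, for $i=1,2$,
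\begin{enumerate}[{\upshape(i)}]
\item $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge s_i+1$;
\item $d_{H_i}(u)\ge s_i$ for every $u\in V(H_i)$ with $d_G(u)\ge s_1+s_2+1$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:main2}
For integers $s_1,s_2\ge 2$, every triangle-free graph $G$ with $|G|\ge 3$ and $\sigma_2(G)\ge 2(s_1+s_2)-1$ has a partition $(H_1,H_2)$ such that, for $i=1,2$,
\begin{enumerate}[{\upshape(i)}]
\item $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge 2s_i$;
\item $d_{H_i}(u)\ge s_i$ for every $u\in V(H_i)$ with $d_G(u)\ge s_1+s_2$.
\end{enumerate}
\end{thm}

Because of (ii), these statements also contain the refinements \cite[Theorems~3 and~4]{CL}. We prove the two lemmas in Section~\ref{sec:prep} and deduce the theorems in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:appl} records the extension to more than two parts.

\medskip

Several ingredients come from earlier work. The function $\varphi$ below is a one-sided form of the weight of a partition used by Stiebitz \cite{Stiebitz}, and improving a partition by moving single vertices is also the basis of the algorithms in \cite{BTV}. Breaking ties by the size of one part, and playing two adjacent vertices of exactly the required degree against a vertex of the other part, are known devices for the triangle-free case; see \cite{Kaneko,BTV} and the exposition of Schweser and Stiebitz \cite[Section~4]{SS}. The use of the clique of low-degree vertices, and the separate treatment of graphs with a large clique, are taken from \cite{CL}. What we add is the rounding in Step~1, the exceptional set in Step~2, and the family of sets over which $\varphi$ is maximized. This family is defined by the demands of one part only. It yields the partition directly, with no degenerate partitions and no extension step, and it serves for both theorems at once.

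\section{Preparations for the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}
\label{sec:prep}

\subsection{Terminology and notation}

For a vertex $v$ and a vertex set $S$ of a graph $G$, let $d_S(v)$ be the number of neighbors of $v$ in $S$, whether or not $v\in S$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. The subgraph induced by $S$ is $G[S]$. A parameter $\varepsilon$ distinguishes the two settings: $\varepsilon=1$ is used for arbitrary graphs and $\varepsilon=0$ for triangle-free graphs.

\subsection{Cores and critical sets}

The functions $a$ and $b$ in the next lemma may take negative values on $X$.

\begin{lem}
\label{lem:key}
Let $\varepsilon\in\{0,1\}$, and let $G$ be a graph, triangle-free if $\varepsilon=0$. Let $X\subsetneq V(G)$ and $Y=V(G)\setminus X$, and let $a,b\colon V(G)\to\mathbb{Z}$ satisfy
\begin{align}
d_G(v)&\ge a(v)+b(v)+\varepsilon &&\text{for all } v\in V(G), \label{eq:deg}\\
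d_X(u)&<\min\{a(u),b(u)\} &&\text{for all } u\in Y. \label{eq:X}
\end{align}
Then $V(G)$ is the disjoint union of two sets $A$ and $B$, both meeting $Y$, such that $d_A(v)\ge a(v)$ for all $v\in A$ and $d_B(v)\ge b(v)$ for all $v\in B$.
\end{lem}

\begin{proof}
Call $S\subseteq V(G)$ a \emph{core} if $S$ meets $Y$ and $d_S(v)\ge a(v)$ for all $v\in S$. If $S$ is a core and $u\in S\cap Y$, then $d_S(u)>d_X(u)$ by \eqref{eq:X}, so $u$ has a neighbor in $S\cap Y$. Thus
\begin{equation}
\label{eq:two}
\text{every core has at least two vertices in } Y.
\end{equation}
By \eqref{eq:deg} and \eqref{eq:X}, each $u\in Y$ has $d_Y(u)=d_G(u)-d_X(u)\ge a(u)+1$. Hence $Y$ is a core and, in view of \eqref{eq:two}, so is $Y-p$ for every vertex $p$.

Call a vertex set \emph{critical} if it contains at least one core, and all the cores it contains have a vertex in common. An inclusion-minimal core is critical, so critical sets exist. No critical set contains $Y$, since the cores $Y-p$ have no common vertex.

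For $S\subseteq V(G)$, put $\varphi(S)=|E(G[S])|-\sum_{v\in S}a(v)$. Then
\begin{equation}
\label{eq:phi}
\varphi(S)-\varphi(S-v)=d_S(v)-a(v)\qquad\text{for } v\in S.
\end{equation}
Choose a critical set $A$ with $\varphi(A)$ maximum and, subject to this, with $|A|$ minimum.

\begin{claim}
\label{cl:1}
If $x\in A$ and $d_A(x)\le a(x)$, then $x$ lies in every core contained in $A$.
\end{claim}

Otherwise $A-x$ contains a core, and so it is critical, being a subset of $A$. But $\varphi(A-x)\ge\varphi(A)$ by \eqref{eq:phi}, contrary to the choice of $A$. This proves Claim~\ref{cl:1}.

\smallskip

A vertex $x\in A$ with $d_A(x)<a(x)$ could lie in no core contained in $A$. By Claim~\ref{cl:1} there is no such vertex, so $A$ itself is a core.

\begin{claim}
\label{cl:2}
There are adjacent vertices $x_1,x_2\in A$ with $d_A(x_j)=a(x_j)$ for $j=1,2$.
\end{claim}

Let $p$ lie in every core contained in $A$. Then $A-p$ is not a core, although it meets $Y$ by \eqref{eq:two}. So some $x_1\in A-p$ has $d_{A-p}(x_1)<a(x_1)\le d_A(x_1)$. This forces $x_1$ to be a neighbor of $p$ with $d_A(x_1)=a(x_1)$. By Claim~\ref{cl:1}, we may repeat the argument with $x_1$ in place of $p$ to obtain $x_2$. This proves Claim~\ref{cl:2}.

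\begin{claim}
\label{cl:3}
Every vertex $y\notin A$ satisfies $d_A(y)\le a(y)+\varepsilon$.
\end{claim}

Suppose that $d_A(y)>a(y)+\varepsilon$, and let $A'=A+y$. Some $x\in\{x_1,x_2\}$ has $d_{A'}(x)\le a(x)+\varepsilon$. Indeed, either vertex will do if $\varepsilon=1$, and if $\varepsilon=0$, then one of them is not adjacent to $y$ because $G$ is triangle-free. By \eqref{eq:phi},
\[
\varphi(A')>\varphi(A)+\varepsilon
\qquad\text{and}\qquad
\varphi(A'-x)\ge\varphi(A')-\varepsilon>\varphi(A).
\]
So neither $A'$ nor $A'-x$ is critical. As $A'$ contains the core $A$ and is not critical, it contains a core that avoids $x$. Thus $A'-x$ contains a core and is not critical, so it contains a core that avoids $y$. This last core lies in $A-x$, contradicting Claim~\ref{cl:1}. This proves Claim~\ref{cl:3}.

\smallskip

Let $B=V(G)\setminus A$. It meets $Y$ because $A$ is critical. For $y\in B$, Claim~\ref{cl:3} and \eqref{eq:deg} give $d_B(y)=d_G(y)-d_A(y)\ge b(y)$. Since $A$ is a core, the lemma follows.
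\end{proof}

\subsection{From degree sums to degrees}

\begin{lem}
\label{lem:sum}
Let $s_1,s_2\ge 2$ be integers, let $\varepsilon\in\{0,1\}$, and put $s=s_1+s_2+\varepsilon$. Let $G$ be a non-complete graph, triangle-free if $\varepsilon=0$, with $\sigma_2(G)\ge 2s-1$ and $\omega(G)\le\min\{s_1,s_2\}$. Put $Y=\{u\in V(G):d_G(u)\ge s\}$. Then $G$ has a partition $(H_1,H_2)$ such that, for $i=1,2$, we have $\sigma_2(H_i)\ge 2s_i-1$, the set $V(H_i)\cap Y$ is non-empty, and $d_{H_i}(u)\ge s_i$ for every $u$ in this set.
\end{lem}

\begin{proof}
For $v\in V(G)$, define
\[
t(v)=\left\lfloor\frac{d_G(v)-s}{2}\right\rfloor,\qquad a(v)=s_1+t(v),\qquad b(v)=s_2+t(v).
\]
Then \eqref{eq:deg} holds, and $t(u)\ge 0$ for $u\in Y$. The set $X=V(G)\setminus Y$ is a clique because $\sigma_2(G)>2(s-1)$; in particular, $X\ne V(G)$. A vertex $u\in Y$ forms a clique together with its neighbors in $X$, so
\[
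d_X(u)<\omega(G)\le\min\{s_1,s_2\}\le\min\{a(u),b(u)\}.
\]
Thus \eqref{eq:X} holds. Take $A$ and $B$ from Lemma~\ref{lem:key}, and let $H_1=G[A]$ and $H_2=G[B]$. Each $H_i$ meets $Y$, and $d_{H_i}(v)\ge s_i+t(v)$ for all $v\in V(H_i)$.

It remains to bound $\sigma_2(H_i)$. If $u$ and $v$ are distinct non-adjacent vertices of $H_i$, then
\[
t(u)+t(v)\ge\frac{d_G(u)-s-1}{2}+\frac{d_G(v)-s-1}{2}\ge-\frac32 .
\]
The left side is an integer, so it is at least $-1$. Hence $d_{H_i}(u)+d_{H_i}(v)\ge 2s_i-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

If $\omega(G)\le\min\{s_1,s_2\}$, apply Lemma~\ref{lem:sum} with $\varepsilon=1$. Each $H_i$ has a vertex of degree at least $s_i$, so $|H_i|\ge s_i+1$, and we are done.

Otherwise, by symmetry, we may assume that $G$ has a complete subgraph $H_2$ of order $s_2+1$. It satisfies (i) and (ii). Let $H_1=G-V(H_2)$. Passing from $G$ to $H_1$ lowers each degree by at most $s_2+1$, which gives (ii) and $\sigma_2(H_1)\ge 2s_1-1$. Since $G$ is non-complete, it has a vertex of degree at least $s_1+s_2+1$. Hence $|G|\ge s_1+s_2+2$, and so $|H_1|\ge s_1+1$. \qed

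\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

Here $G$ is non-complete and $\omega(G)\le 2\le\min\{s_1,s_2\}$, so Lemma~\ref{lem:sum} applies with $\varepsilon=0$. Only the bound on $|H_i|$ is left to check. A vertex $u\in V(H_i)\cap Y$ has at least $s_i\ge 2$ neighbors in $H_i$. They are pairwise non-adjacent, so at most one of them lies in the clique $V(G)\setminus Y$. Thus $u$ has a neighbor $u'\in V(H_i)\cap Y$. As $u$ and $u'$ have no common neighbor, $|H_i|\ge d_{H_i}(u)+d_{H_i}(u')\ge 2s_i$. \qed

\section{Applications}
\label{sec:appl}

As with minimum degree (compare \cite[Section~5]{SS}), the two theorems can be iterated.

\begin{cor}
\label{cor:k}
Let $k\ge 2$ and $s_1,\dots,s_k\ge 2$ be integers, put $m=s_1+\dots+s_k$, and let $G$ be a graph.
\begin{enumerate}[{\upshape(i)}]
\item If $|G|\ge m+k$ and $\sigma_2(G)\ge 2(m+k-1)-1$, then $G$ has a partition $(H_1,\dots,H_k)$ with $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge s_i+1$ for all $i$.
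\item If $G$ is triangle-free, $|G|\ge 3$ and $\sigma_2(G)\ge 2m-1$, then $G$ has a partition $(H_1,\dots,H_k)$ with $\sigma_2(H_i)\ge 2s_i-1$ and $|H_i|\ge 2s_i$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
We use induction on $k$. In (i), a complete graph can be split into parts of any prescribed orders, so assume that $G$ is non-complete, and apply Theorem~\ref{thm:main1} to the integers $m-s_k+k-2$ and $s_k$. In (ii), apply Theorem~\ref{thm:main2} to the integers $m-s_k$ and $s_k$. In both cases, take the second part as $H_k$. If $k=2$, the first part is $H_1$. If $k\ge 3$, it satisfies the hypothesis for $s_1,\dots,s_{k-1}$, and we partition it by induction.
\end{proof}

\end{document}
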